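\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ii}{\mathbf i}
\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\bigbreak}
\newcommand{\head}[1]{\bigbreak\noindent{\bf #1}\ }

\begin{document}
\title{On the Classification of Rational Knots\\ by Finite Type Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that finite type (Vassiliev) invariants classify oriented
rational knots and links. If two rational links with at most $c$ crossings have
the same invariants of order at most $Cc^{10}$, where $C$ is an absolute
constant, then their fractions satisfy Schubert's congruences and the links are
isotopic. The bound cannot be lowered to $o(\sqrt c)$. We also show that finite
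type invariants classify connected sums of rational knots.
\end{abstract}

\noindent{\it AMS Subject Classification:} 57K10, 57K16

\noindent{\it Keywords:} rational knots and links, continued fractions,
Vassiliev invariants, spin representations, cotangent sums, quadratic forms.

\section{Introduction}

A rational tangle is made from two trivial arcs by repeatedly twisting adjacent
ends. Joining its two upper ends and its two lower ends gives its numerator, which
is a rational knot or link. The same links are known as four-plats and as
$2$-bridge links. Below, the word `link' includes knots. The numbers of twists are
the terms of a continued fraction, whose value is the fraction of the tangle. The
subject rests on two theorems \cite{Co,Sch}.

\begin{thm}[Conway]\label{conway}
The fraction is a complete isotopy invariant of rational tangles.
\end{thm}

\begin{thm}[Schubert]\label{schubert}
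Take two oriented rational tangles whose ends are oriented in the same way, with
reduced fractions $p/q$ and $p'/q'$, where $p,p'\ge0$ and $q,q'$ are odd. If
$p,p'>0$, their oriented numerators are isotopic exactly when
\begin{equation}\label{cong}
p=p'\quad\mbox{and}\quad q'\equiv q^{\pm1}\pmod{2p}.
\end{equation}
For unoriented links the modulus $2p$ is replaced by $p$.
\end{thm}

This formulation is due to Kauffman and Lambropoulou \cite{KL}, who deduced the
theorem from the Tait flyping theorem. Its difficult half says that isotopy forces
(\ref{cong}). In this paper we obtain (\ref{cong}) from a much weaker hypothesis.

A $\QQ$-valued invariant of oriented links extends to links with double points, by
taking at each double point the positive resolution minus the negative one. It is of
{\it finite type of order at most $k$} if the extension vanishes whenever there are
more than $k$ double points. Whether such invariants separate knots is an open
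problem, see \cite{Ku}. We solve it for rational links, with a polynomial bound on
the order. For odd $n\ge3$ let $J_n(L)$ be the quantum invariant of $L$ coloured by
a half-spin representation of $\mathfrak{so}(2n)$. We call it the $n$th {\it spin
polynomial}. In Section 2 we present each oriented rational link by a tangle as in
Theorem \ref{schubert}, and we call $(p,q)$ a {\it Schubert pair} of the link.

\begin{thm}\label{main}
There are absolute constants $C,C'$ with the following property. Let $L$ and $L'$
be oriented rational links of crossing number at most $c$, where $c\ge2$. Then the
following are equivalent.
\begin{enumerate}
\item $L$ and $L'$ are isotopic.
\item $L$ and $L'$ have the same finite type invariants of order at most $Cc^{10}$.
\item $J_n(L)=J_n(L')$ for all odd primes $n\le C'c^4\log^2c$.
\item The Schubert pairs of $L$ and $L'$ satisfy {\rm(\ref{cong})}.
\end{enumerate}
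\end{thm}

The proof turns on one question: {\it What does the derivative of a spin
polynomial at a root of unity know about the fraction?} We attach to the fraction a
binary quadratic form, and we count with signs the representations of a number by
this form. The derivative turns out to be a cotangent sum from which these counts
can be read off, and the counts determine the fraction up to (\ref{cong}). Neither
flypes of knot diagrams nor lens spaces enter the argument. Apart from elementary
facts on tangles and primes, we assume three things: the standard properties of
quantum invariants, the minimality of reduced alternating diagrams, and a theorem of
Szemer\'edi on squares in arithmetic progressions. Each is stated where it is used.

\smallbreak
The plan is as follows. In Section 2 we put rational links in even form and define
their quadratic forms. In Section 3 we compute the spin polynomials and their
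derivatives (Theorem \ref{derivative}). In Section 4 we prove Theorem \ref{main}. In
Section 5 we extend the classification to connected sums of rational knots (Theorem
\ref{sums}). In Section 6 we show that the order must grow at least like $\sqrt c$
(Theorem \ref{lower}).

\smallbreak
We end with some history. Burde \cite{Bu} distinguished rational links by linking
numbers in dihedral covers. Using his theorem, Cheetham-West and Xu \cite{CX}
recently proved that the group of a rational link is determined by its finite
quotients among the groups of compact orientable $3$-manifolds. For polynomial and
finite type invariants the known results on rational knots are mainly negative.
Kanenobu \cite{Kan} found arbitrarily many rational knots sharing both the HOMFLY and
the Kauffman polynomial. Stoimenow \cite{Sto} found, for each $k$, infinitely many
rational knots whose invariants of order at most $k$ are those of the unknot. On the
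positive side, finite type invariants separate braids \cite{BN,Ko}, and Kalfagianni
and Lin \cite{KaL} related their vanishing on certain plats to the vanishing of
Milnor invariants. The preprint \cite{CC}, which we do not use, announces that they
detect the unknot. None of these results compares two arbitrary rational knots. To
our knowledge Theorem \ref{main} is new even without a bound on the order.

Our choice of invariant comes from Rowell and Wenzl \cite{RW}. They showed that at
the root of unity used here the spin representations of the braid groups are
Gaussian, as are those behind the metaplectic invariants of Goldschmidt and Jones
\cite{GJ}. What we add is the first order deformation and the arithmetic extracted
from it.

\section{Even Rational Tangles and their Quadratic Forms}

We use the tangle notation of \cite{KL}. For non-zero integers $b_1,\dots,b_m$, let
$L(b_1,\dots,b_m)$ be the numerator of the tangle
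$T=[[2b_1],[-2b_2],[2b_3],\dots]$, whose fraction is
\begin{equation}\label{even}
\frac pr=2b_1-\cfrac1{2b_2-\cdots-\cfrac1{2b_m}}\,,\qquad p>|r|,\quad\gcd(p,r)=1.
\end{equation}
For $m=0$ we take $T=[\infty]$ and $p/r=1/0$, which gives the unknot $O$. Exactly
one of $p,r$ is even. We orient the four ends of $T$ alternately inward and outward.

As a four-plat, $L(b_1,\dots,b_m)$ is a closure of the pure braid
\[ B^{b_1}A^{b_2}B^{b_3}\cdots, \]
where $A$ is a full twist of strands $1,2$ and $B$ is a full twist of strands $2,3$
of the same handedness. The strands point alternately down and up. At the top they
are joined in the pattern $(12)(34)$. At the bottom the pattern is $(12)(34)$ for odd
$m$ and $(14)(23)$ for even $m$.

One bottom twist changes $T$ into a tangle with the same numerator and with fraction
$p/q$, where
\[ q=p+r. \]
Here $q$ is odd, $0<q<2p$, and all tangles obtained in this way have their ends
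oriented alike. We call $(p,q)$ the {\it Schubert pair} of $L(b_1,\dots,b_m)$. The
two-component unlink is given the pair $(0,1)$, and for $p=0$ condition
(\ref{cong}) simply means $p'=0$.

\begin{lem}\label{form}
{\rm(i)} Every oriented rational link except the two-component unlink is of the
form $L(b_1,\dots,b_m)$.

{\rm(ii)} The crossing number of $L(b_1,\dots,b_m)$ is at least $\sum|b_i|$.

{\rm(iii)} Links whose Schubert pairs satisfy {\rm(\ref{cong})} are isotopic.
\end{lem}

\pf These facts are well known, and we recall the arguments.

(i) After at most one bottom twist, the ends of the tangle are oriented alternately.
Then no arc joins diagonally opposite ends, so one of the terms of its fraction $p/r$
is even \cite[Theorem 6]{KL}. If $p\neq0$ we take $p>0$. Pairs of bottom twists
change $r$ by multiples of $2p$, so we can arrange $|r|<p$. If $r\ne0$ there is a
unique even integer $2b_1$ with $|2b_1r-p|<|r|$, and it is not zero. Continuing with
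$r/(2b_1r-p)$ we get an expansion (\ref{even}), and we see that it is unique. Now
apply Theorem \ref{conway}. The orientation is correct up to reversing all
components, and rational links are invertible \cite[Lemma 2]{KL}.

(ii) Let $m\ge1$. The identity
$[\dots,x,-y,-w,\dots]=[\dots,x-1,1,y-1,w,\dots]$ removes one change of sign from a
continued fraction, and lowers the sum of the absolute values of the terms by one.
Zeros are removed by $[\dots,x,0,y,\dots]=[\dots,x+y,\dots]$. Thus the link has a
reduced alternating diagram with at least $2\sum|b_i|-(m-1)>\sum|b_i|$ crossings. By
the theorem of Kauffman, Murasugi and Thistlethwaite, such a diagram has the minimal
number of crossings \cite[Chapter 5]{Li}.

(iii) The pair $(p,q)$ determines $r$, hence $b_1,\dots,b_m$. Turning the plat over
shows that $L(b_m,\dots,b_1)$ is the same link. It remains to see that its pair is
$(p,q^*)$ with $qq^*\equiv1\pmod{2p}$, and we check this in the next paragraph. \qed

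\head{The vectors of a continued fraction.} Write $v\wedge w$ for the determinant of
two vectors of $\ZZ^2$, and put
\[ u_0=(0,1),\qquad u_1=(-1,0),\qquad u_{i+1}=2b_iu_i-u_{i-1}\quad(1\le i\le m). \]
Then $u_i\wedge u_{i+1}=1$ and $u_{i+1}\equiv u_{i-1}\pmod 2$. Let
$\Delta=u_0\wedge u_{m+1}$. The recursion gives
\begin{equation}\label{size}
|\Delta|=p,\qquad \frac{u_1\wedge u_{m+1}}\Delta=\frac rp,\qquad
|u_i\wedge u_j|\le\prod_k(2|b_k|+1)\le3^{\sum|b_k|}.
\end{equation}
The reversed sequence has the fraction $p/r^*$ with $r^*/p=(u_0\wedge u_m)/\Delta$.
The Pl\"ucker relation gives $rr^*=1+\Delta\,(u_1\wedge u_m)$. For even $m$ the
number $p$ is odd, and $qq^*\equiv1\pmod{2p}$ follows because $q,q^*$ are odd. For
odd $m$ the numbers $p$, $r+r^*$ and $u_1\wedge u_m$ are even, and it follows again.

\begin{defn}{\rm For $L=L(b_1,\dots,b_m)$ and $v=(a,a')\in\ZZ^2$ put
\[ \Psi(v)=\frac{(u_0\wedge v)(v\wedge u_{m+1})}\Delta,\qquad\chi(v)=(-1)^{aa'}. \]
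The {\it signed count} of a non-zero rational number $t$ is the finite sum
\[ R_L(t)=\sum_{\Psi(v)=t}\chi(v). \]}
\end{defn}

For the moment $R_L$ depends on the chosen sequence $b_1,\dots,b_m$. Note that
$\chi(au_i+a'u_{i+1})=(-1)^{aa'}$ for every $i$. Writing $v=au_0+ku_1$ we find
\begin{equation}\label{count}
R_L(t)=\sum_{(a,k)\in\ZZ^2,\ k(ap+kr)=pt}(-1)^{ak}.
\end{equation}

The next identity is the partial fraction relation behind Dedekind reciprocity.
Compare Sczech \cite{Sc}.

\begin{lem}[Telescoping Lemma]\label{tele}
Let $\Psi(v)\ne0$, and write $v=a_iu_i+a_i'u_{i+1}$ for $0\le i\le m$. Then
\[ \frac1{\Psi(v)}=\sum_{0\le i\le m,\ a_ia_i'\ne0}\frac1{a_ia_i'}
\ +\sum_{1\le i\le m,\ v=a_iu_i}\frac{2b_i}{a_i^2}. \]
\end{lem}

\pf Put $y_i=u_i\wedge v$, so that $a_i'=y_i$, $a_i=-y_{i+1}$ and
$\Psi(v)=-y_0y_{m+1}/\Delta$. Suppose first that $v$ is a real vector with all
$y_i\neq0$. Then
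\[ \frac{u_0\wedge u_{i+1}}{y_{i+1}}-\frac{u_0\wedge u_i}{y_i}=\frac{y_0}{y_iy_{i+1}}, \]
and summing over $i$ gives $\sum1/(a_ia_i')=1/\Psi(v)$. In general $y_0,y_{m+1}\ne0$
and no two consecutive $y_i$ vanish. The two terms containing $y_i$ add up to
$-2b_i/(y_{i-1}y_{i+1})$, which tends to $2b_i/a^2$ as $v$ tends to $au_i$. The lemma
follows by continuity. \qed

\section{The Spin Polynomials of Rational Knots}

Let $n=2\nu+1\ge3$. We use the Reshetikhin--Turaev invariant of tangles coloured by
modules over $U_z(\mathfrak{so}(2n))$, see \cite{RT,BK}. On the simple module of
highest weight $\lambda$ the ribbon twist is $z^{(\lambda,\lambda+2\rho)}$, where
$\rho=(n-1,\dots,1,0)$. The quantum dimension is the value of the character at
$z^{2\rho}$. A loop coloured $V$ around a strand coloured $\lambda$ acts as the
character of $V$ at $z^{2(\lambda+\rho)}$. Tensor products decompose as they do
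classically.

Let $V$ be the vector module and $S$ a half-spin module. The quantum dimension of $S$
is $d=\prod_{k=1}^{n-1}(z^k+z^{-k})$. The {\it spin polynomial} $J_n(L)$ is the
invariant of $L$ coloured by $S$, corrected for the writhe and divided by $d$. It is a
Laurent polynomial in $z^{1/4}$, it equals $1$ on the unknot, and it is multiplicative
under connected sum. By Birman and Lin \cite{BL}, the coefficient of $h^k$ in
$J_n(L)|_{z=e^h}$ is of finite type of order at most $k$.

Since $n$ is odd, $S^*$ is the other half-spin module and
\[ S\otimes S^*=\Lambda_0\oplus\Lambda_1\oplus\dots\oplus\Lambda_\nu. \]
Here $\Lambda_j$ is the $2j$th exterior power of $V$. It is simple and self-dual, with
highest weight $(1^{2j},0^{n-2j})$. The formulas above give its twist $\theta_j$, its
quantum dimension $d_j$, and the value $x_j$ of the $V$-loop around it, the last up
to an additive constant independent of $j$:
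\[ \theta_j=z^{4j(n-j)},\qquad x_j=-(z^{2n-4j}+z^{4j-2n}), \]
\begin{equation}\label{dim}
d_0=1,\qquad d_j=(1+\kappa_{2j})\,\kappa_1\kappa_2\cdots\kappa_{2j-1}\ \ (j\ge1),
\qquad \kappa_s=\frac{z^{2n-s}-z^{s-2n}}{z^s-z^{-s}}.
\end{equation}

\subsection{The matrices}

Let first $z$ be real, positive and different from $1$. Then the $d_j$ are positive
and the $x_j$ are distinct. Let $f_0=1/d,f_1,\dots,f_\nu$ be orthonormal polynomials,
with $\deg f_\mu=\mu$, for the inner product $\sum_jd_jf(x_j)g(x_j)$. Define an
orthogonal matrix $F$ and a diagonal matrix $\Theta$ by
\[ F_{j\mu}=\sqrt{d_j}\,f_\mu(x_j),\qquad\Theta={\rm diag}(\theta_0,\dots,\theta_\nu). \]
The proof of the next lemma uses the familiar passage from tridiagonal operators to
orthogonal polynomials, as in \cite{Le}.

\begin{lem}\label{matrix}
For $L=L(b_1,\dots,b_m)$ we have $J_n(L)=d\cdot G_L$, where $G_L$ is the $(0,0)$
entry of the product
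\[ F\,\Theta^{b_1}F^{T}\,\Theta^{b_2}F\,\Theta^{b_3}\cdots\Theta^{b_m}F^{(T)}, \]
in which $F$ and its transpose alternate.
\end{lem}

\pf Let $E={\rm Hom}(\mathbf 1,S\otimes S^*\otimes S\otimes S^*)$. Decomposing strands
$1,2$ splits $E$ into lines $E_0,\dots,E_\nu$. Decomposing strands $2,3$ splits it
into lines $E_0',\dots,E_\nu'$. After the writhe correction, $A$ acts on $E_j$ by
$\theta_j$ and $B$ acts on $E_j'$ by $\theta_j$. (This fixes our convention for
crossings. The other convention replaces $z$ by $z^{-1}$.) Let $X$ be the $V$-loop
around strands $1,2$, shifted by a constant so that it acts on $E_j$ by $x_j$. We
claim that
\begin{equation}\label{tri}
XE'_\mu\subset E'_{\mu-1}+E'_\mu+E'_{\mu+1}.
\end{equation}
Indeed, the loop crosses strand $1$, goes around strand $2$ and crosses back. The
crossings with strand $1$ commute with the projections on strands $2,3$. So the
component of the loop from $E'_\mu$ to $E'_{\mu'}$ factors through a module map
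$V\otimes\Lambda_\mu\to V\otimes\Lambda_{\mu'}$. The highest weights in
$V\otimes\Lambda_\mu$ differ from that of $\Lambda_\mu$ by $\pm1$ in a single
coordinate. Hence this map is zero if $|\mu-\mu'|>1$, which proves (\ref{tri}).

Let $\alpha\in E_0$ and $\beta\in E_0'$ be the cups $(12)(34)$ and $(14)(23)$, and let
$\alpha^*,\beta^*$ be the corresponding caps. If ${\rm pr}_j$ is the projection on
$E_j$, then $\beta^*{\rm pr}_j\beta$ is a quantum trace, equal to $d_j$. Therefore
$f\mapsto f(X)\beta$ identifies the functions on $\{x_0,\dots,x_\nu\}$ with $E$, and
\[ \beta^*f(X)g(X)\beta=\sum_jd_jf(x_j)g(x_j). \]
By (\ref{tri}) and a count of dimensions, the polynomials of degree at most $\mu$
correspond to $E_0'+\dots+E'_\mu$. Since $\beta^*$ kills $E_1',\dots,E_\nu'$,
(\ref{tri}) also shows that $\beta^*X^k$ kills $E'_\mu$ for $k<\mu$. Thus $E'_\mu$ is
spanned by $f_\mu(X)\beta$.

In the orthonormal basis $e_j={\rm pr}_j\beta/\sqrt{d_j}$ we now have $A=\Theta$,
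$B=F\Theta F^T$ and $\beta=d\,Fe_0$. Moreover ${\rm pr}_0\beta=\alpha/d$ and
$\alpha^*\beta=d$, so $\alpha=d\,e_0$ and $\alpha^*=d\,e_0^T$. The plat therefore
evaluates to $d^2G_L$. \qed

\begin{lem}\label{order}
If two rational links with at most $c$ crossings have the same finite type invariants
of order at most $8n^2(c+1)$, then they have the same $J_n$.
\end{lem}

\pf Since $F$ is real orthogonal, Lemmas \ref{form} and \ref{matrix} give
$|G_L|\le\max(z,z^{-1})^{n^2c}$. Letting $z$ tend to $0$ and to $\infty$ we see that
the exponents of $z$ in $J_n(L)$ have absolute value at most $n^2(c+1)$. This holds
also for the unlink, where $J_n=d$. So the difference of the two polynomials is a
combination of at most $8n^2(c+1)+1$ distinct exponentials $e^{kh/4}$. That many
initial Taylor coefficients vanish, and Vandermonde's determinant shows that the
difference is zero. \qed

\subsection{The derivative}

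From now on $n$ is an odd prime, $\ii=\sqrt{-1}$, and
\[ \xi=e^{\pi\ii/n},\qquad\omega=\xi^2,\qquad z=e^{\pi\ii/2n+\varepsilon/4}. \]
A dot denotes the derivative at $\varepsilon=0$. Fractions in an exponent of $\omega$
are read modulo $n$. We put $\gamma(a)=\cot(\pi a/2n)$, with $\gamma(a)=0$ if $2n$
divides $a$.

\begin{thm}[Derivative Theorem]\label{derivative}
Let $L=L(b_1,\dots,b_m)$ and suppose that $n$ does not divide $p$. At $\varepsilon=0$
we have $d=\sqrt n$ and $|G_L|=1/\sqrt n$, and $D_n(L)=\dot G_L/G_L$ is given by
\begin{align*}
D_n(L)={}&-\frac1{16}\sum_{i=0}^m\ \sum_{a,a'\bmod 2n}(-1)^{aa'}\gamma(a)\gamma(a')\,
\omega^{\Psi(au_i+a'u_{i+1})/2}\\
&+\frac12\sum_{i=1}^mb_i\sum_{a=1}^{n-1}\frac{1-\omega^{\Psi(au_i)/2}}{\sin^2(\pi a/n)}.
\end{align*}
\end{thm}

For example, for the Hopf link $L(1)$ and $n=3$ we have
$G_L=(1+d_1z^8)/(1+d_1)$. Direct differentiation and the formula of the theorem both
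give $15/4-\ii\sqrt3/12$.

\head{The Weyl operators.} Consider the functions on $\ZZ/n$, with the basis
$\delta_j$ and the bilinear form $\langle f,g\rangle=\sum_jf(j)g(j)$. Define
\[ W_{(a,a')}\delta_j=\xi^{a'(2j+a)}\delta_{j+a},\qquad
\Phi\delta_j=\frac1{\sqrt n}\sum_k\omega^{jk}\delta_k,\qquad
\Theta_0\delta_j=\omega^{-j^2}\delta_j. \]
Then $W_v$ depends only on $v$ modulo $2n$, and $\chi(v)W_v$ only on $v$ modulo $n$.
Direct substitution gives
\begin{equation}\label{weyl}
\begin{gathered}
W_vW_w=\xi^{-v\wedge w}W_{v+w},\qquad W_{(a,a')}^T=W_{(-a,a')},\\
\Phi W_{(a,a')}\Phi^{-1}=W_{(-a',a)},\qquad
\Theta_0W_{(a,a')}\Theta_0^{-1}=W_{(a,a'-2a)}.
\end{gathered}
\end{equation}
We let $F$ and $\Theta$ act on the even functions, through the basis $e_0=\delta_0$,
$e_j=(\delta_j+\delta_{-j})/\sqrt2$.

\begin{lem}\label{first}
Lemma {\rm\ref{matrix}} remains valid near $\varepsilon=0$, and on even functions
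\[ F=\Phi(1+\varepsilon K),\qquad F^T=\Phi(1+\varepsilon K),\qquad
\Theta=\Theta_0(1+\varepsilon Z) \]
up to $O(\varepsilon^2)$, where
\[ K=-\frac1{16}\sum_{a,a'\bmod2n}\gamma(a)\gamma(a')W_{(a,a')},\qquad
Z=\frac12\sum_{a=1}^{n-1}\frac{1-W_{(0,a)}}{\sin^2(\pi a/n)}. \]
\end{lem}

\pf We have $\theta_j=\omega^{-j^2}e^{\varepsilon j(n-j)}$. So the assertion on
$\Theta$ is Fej\'er's identity
$\sum_{a=1}^{n-1}\sin^2(\pi aj/n)/\sin^2(\pi a/n)=j(n-j)$, valid for $0\le j\le n$.

Next, $x_j=\zeta_j+\zeta_j^{-1}$ with $\zeta_j=\omega^je^{\varepsilon(j-n/2)}$. Also
$\kappa_s=1+\frac{\ii n}2\gamma(s)\varepsilon+O(\varepsilon^2)$. By (\ref{dim}), for
$j\ge1$ we get $d_j=2(1+\ell_j\varepsilon)+O(\varepsilon^2)$, where
\[ \ell_j=\frac{\ii n}4\Big(\gamma(2j)+2\sum_{s=1}^{2j-1}\gamma(s)\Big). \]
This expression makes sense for $0\le j\le n$, and it satisfies $\ell_0=0$ and
$\ell_{n-j}=\ell_j$. At $\varepsilon=0$ the nodes $x_j$ are real and distinct, the
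weights are positive, and $d^2=\sum d_j=n$. So $F$ is analytic near $\varepsilon=0$.
Once the square roots are cancelled, Lemma \ref{matrix} is an identity between
rational functions, so it holds there.

The columns of $F$ arise by the Gram--Schmidt process from the even functions
$g_0,\dots,g_\nu$ defined for $0\le j\le\nu$ by
\[ g_\mu(j)=\sqrt{d_j(\varepsilon)/d_j(0)}\ (\zeta_j^\mu+\zeta_j^{-\mu}). \]
Put $\varphi_\mu(j)=\omega^{\mu j}+\omega^{-\mu j}$,
$\psi_\mu(j)=\omega^{\mu j}-\omega^{-\mu j}$ and
$\tilde e_\mu=\delta_\mu+\delta_{-\mu}$. At $\varepsilon=0$ we have
$g_\mu=\varphi_\mu=\sqrt n\,\Phi\tilde e_\mu$, and these functions are already
orthogonal. Hence $F=\Phi(1+\varepsilon K')+O(\varepsilon^2)$ with $K'$
antisymmetric. Since the $\mu$th column of $F$ is a combination of
$g_0,\dots,g_\mu$, for $\mu<\mu'$ we get
\[ \langle\tilde e_{\mu'},K'\tilde e_\mu\rangle=\frac1n\langle\varphi_{\mu'},\dot g_\mu\rangle,
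\qquad \dot g_\mu(j)=\frac{\ell_j}2\varphi_\mu(j)+\mu\Big(j-\frac n2\Big)\psi_\mu(j)
\quad(0\le j<n). \]

To evaluate this we abbreviate $\cot_a=\cot(\pi a/n)$ and $\csc_a=1/\sin(\pi a/n)$,
and we use the classical finite Fourier series
\begin{equation}\label{fourier}
\sum_{s=1}^{k-1}\cot\frac{\pi s}k\,e^{2\pi\ii sa/k}=\ii(k-2a)\qquad(0<a<k).
\end{equation}
Let $0<a<n$. Inverting (\ref{fourier}) gives
$\sum_j(j-\frac n2)\psi_a(j)=-\ii n\cot_a$. Also by (\ref{fourier}), the sum of
$\gamma(s)\xi^{sa}$ over the even residues $s$ modulo $2n$ is $\ii(n-2a)$, and over
the odd residues it is $\ii n$. Multiply the relation
\[ \ell_{j+1}-\ell_j=\frac{\ii n}4\big(\gamma(2j)+2\gamma(2j+1)+\gamma(2j+2)\big) \]
by $\xi^{(2j+1)a}$ and sum over $j$ modulo $n$. The result is
\[ \sum_j\ell_j\omega^{ja}=-\frac{\ii n}4\big((n-2a)\cot_a+n\csc_a\big). \]
Now let $a=\mu'-\mu$ and $b=\mu'+\mu$, so that $0<a\le b<n$ and $2\mu=b-a$. Since
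$\varphi_{\mu'}\varphi_\mu=\varphi_a+\varphi_b$ and
$\varphi_{\mu'}\psi_\mu=\psi_b-\psi_a$, we obtain
\begin{equation}\label{entry}
\langle\tilde e_{\mu'},K'\tilde e_\mu\rangle
=-\frac\ii4\big((n-2b)\cot_a+n\csc_a+(n-2a)\cot_b+n\csc_b\big).
\end{equation}

We compare this with $K$. We have $\gamma(a)=\cot_a+\csc_a$ and
$\gamma(a+n)=\cot_a-\csc_a$. Summing over $a'$ by (\ref{fourier}) with $k=2n$ gives
\[ \langle\delta_{\mu'},K\delta_\mu\rangle
=-\frac\ii8\big((n-b)\gamma(a)-b\,\gamma(a+n)\big)
=-\frac\ii8\big((n-2b)\cot_a+n\csc_a\big). \]
Replacing $\mu$ by $-\mu$ exchanges $a$ and $b$, and $K$ commutes with
$\delta_j\mapsto\delta_{-j}$. So $\langle\tilde e_{\mu'},K\tilde e_\mu\rangle$ is also
given by (\ref{entry}). Since $\gamma$ is odd, (\ref{weyl}) shows that $K^T=-K$ and
$\Phi K=-K\Phi$. The first relation gives $K'=K$. The second gives
$(1-\varepsilon K)\Phi=\Phi(1+\varepsilon K)$, which is the assertion on $F^T$. \qed

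\noindent{\em Proof of the Derivative Theorem.} Put
$\Pi_i=\Phi\Theta_0^{b_1}\Phi\cdots\Theta_0^{b_i}\Phi$ and $\Pi=\Pi_m$. At
$\varepsilon=0$ we have $G_L=\langle\delta_0,\Pi\delta_0\rangle$. By (\ref{weyl}) and
induction on $i$,
\begin{equation}\label{conj}
\Pi_iW_{(a,a')}\Pi_i^{-1}=W_{au_i+a'u_{i+1}}.
\end{equation}
We claim that for every $v\in\ZZ^2$
\begin{equation}\label{coeff}
\langle\delta_0,W_v\Pi\delta_0\rangle=\chi(v)\,\omega^{\Psi(v)/2}\,\langle\delta_0,\Pi\delta_0\rangle.
\end{equation}
Since $n$ is prime to $2\Delta$, there are even integers $x,y$ such that
$w=xu_0+yu_{m+1}$ is congruent to $v$ modulo $n$. Then $\Psi(w)=xy\Delta$ and
\[ \chi(v)W_v=W_w=\xi^{xy\Delta}\,W_{xu_0}W_{yu_{m+1}}. \]
The operator $W_{xu_0}$ is diagonal and fixes $\delta_0$, and by (\ref{conj}) the
operator $W_{yu_{m+1}}$ fixes $\Pi\delta_0$. This proves (\ref{coeff}).

Taking $v=(a,0)$ in (\ref{coeff}), we see that all entries of the unit vector
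$\Pi\delta_0$ have the same modulus. So $|G_L|=1/\sqrt n$. Finally, Lemma \ref{first}
and the product rule give
\[ \dot G_L=\sum_{i=0}^m\langle\delta_0,\Pi_iK\Pi_i^{-1}\Pi\delta_0\rangle
+\sum_{i=1}^mb_i\langle\delta_0,\Pi_{i-1}Z\Pi_{i-1}^{-1}\Pi\delta_0\rangle. \]
Substituting (\ref{conj}) and (\ref{coeff}) yields the formula. \qed

\section{The Classification of Oriented Rational Knots}

The proof of Theorem \ref{main} has two stages. In 4.1 we show that the signed counts
of numbers of bounded size determine the Schubert pair up to (\ref{cong}). In 4.2 we
recover the signed counts from the numbers $D_n(L)$.

\subsection{From the counts to the fraction}

Let $N>1$ be prime to $2p$. By (\ref{count}), $R_L(N/p)$ is a signed count of the
factorizations $N=kl$ with $l\equiv rk\pmod p$. Call a factorization {\it trivial} if
$|k|=1$ or $|l|=1$. Put $\eta(x)=-1$ if $x\equiv0\pmod{2p}$, put $\eta(x)=1$ if
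$x\equiv p\pmod{2p}$, and put $\eta(x)=0$ otherwise. If only trivial factorizations
occur, then
\begin{equation}\label{trivial}
R_L(N/p)=2\eta(N-q)+2\eta(Nq-1).
\end{equation}
Indeed, the solutions $(a,k)$ in (\ref{count}) come in opposite pairs. A solution with
$k=1$ means $N-q=(a-1)p$, a solution with $k=N$ means $Nq-1=(N-a)p$, and in both cases
the sign is $(-1)^a$.

For example, the achiral knots with fractions $65/8$ and $65/18$ have $q=73$ and
$q'=83$. Taking the prime $N=73$, we find that their signed counts at $73/65$ are $-2$
and $0$.

In general one could take for $N$ a prime congruent to $q$, in keeping with the
classical way of recognizing a binary form by a prime that it represents. For our
bound on the order, however, we need $N/p$ to be bounded. The next lemma supplies a
substitute for a prime. Let $s(U)$ be the largest number of squares in a non-constant
arithmetic progression of $U$ positive integers. Szemer\'edi \cite{Sz} proved that
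$s(U)=o(U)$. See \cite{BGP} for a stronger estimate.

\begin{lem}\label{sieve}
There is an absolute constant $\Gamma$ with the following property. Let $P\ge1$, let
$q$ be prime to $2P$, and let $r,r'$ be prime to $P$. Then there is an
$N\equiv q\pmod{2P}$ with $1<N\le\Gamma P$, such that every factorization $N=kl$ with
$l\equiv rk$ or $l\equiv r'k\pmod P$ is trivial.
\end{lem}

\pf Fix $U$ with $(2/3)^4U>16+4s(2U+2)$. For $P<U^2$ there are only finitely many
progressions to consider. In each we choose a prime by Dirichlet's theorem, and we take
$\Gamma\geq 2U+2$ large enough to cover these primes.

Let $P\ge U^2$ and $0<q<2P$, and consider the candidates $N=q+2Pa$ with
$1\le a\le U$. If a candidate fails, then $k_0=\min(|k|,|l|)$ is a divisor of $N$ with
$1<k_0^2<(2U+2)P$, and $k_0^2$ lies in one of the four classes $qr^{\pm1}$,
$qr'^{\pm1}$ modulo $P$. So there are at most $4s(2U+2)$ possible values of $k_0$, and
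at most four of them have $k_0^2\le P$. Each is prime to $2P$, so it divides $N$ only
for $a$ in one class modulo $k_0$.

For each $k_0$ with $k_0^2\le P$ choose a prime factor, necessarily odd. By inclusion
and exclusion, at least $(2/3)^4U-16$ candidates are divisible by none of these primes.
Each remaining $k_0$ exceeds $U$, so it divides at most one candidate. By the choice of
$U$, some candidate survives. \qed

\head{The strongly invertible case.} When $q^2\equiv1+p\pmod{2p}$, the two terms of
(\ref{trivial}) cancel. We call such a pair $(p,q)$ {\it special}. These are the pairs
of the strongly invertible links of \cite[Theorem 7]{KL}, but we need only the
arithmetic. Since $q^2-1$ is an odd multiple of $p$ and $q$ is odd, $8$ divides $p$.
Also $r^2=1+up$ with $u$ odd. We claim that for a special pair
\begin{equation}\label{special}
R_L(t)=\#\{(k,l)\in\ZZ^2:\ 4kl=pt,\ \ l\equiv rk\ ({\rm mod}\ p/2)\}\ \ge0.
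\end{equation}
To see this, take a term of (\ref{count}) and put $l=ap+kr$, so that $l$ has the parity
of $k$. Then $k=a^*p+lr$ with $a^*=-(ra+ku)\equiv a+k\pmod2$. So exchanging $k$ and $l$
is an involution on the terms, which reverses the sign when $k$ is odd. The terms with
$k$ odd therefore cancel. In the other terms the sign is $+1$, and halving $k$ and $l$
gives (\ref{special}).

\begin{thm}\label{arith}
Let $L$ and $L'$ be in even form, with Schubert pairs that do not satisfy
{\rm(\ref{cong})}. Then $R_L(t)\ne R_{L'}(t)$ for some $t$ with $0<t\le2\Gamma$ whose
denominator divides $p$ or $p'$.
\end{thm}

\pf We assume that the counts agree for all such $t$, and we prove (\ref{cong}). When
we apply Lemma \ref{sieve}, we use the numbers $r,r'$ of the two links if $p=p'$, and we
use $r$ twice otherwise.

\smallbreak\noindent{\bf Case 1. At least one pair is not special.} Name the links so
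that $(p,q)$ is not special, and so that $p\ge p'$ if neither pair is special. Take $N$
from Lemma \ref{sieve} with $P=p$, and put $t=N/p$. By (\ref{trivial}),
\[ R_L(t)=-2+2\eta(q^2-1)<0. \]
Thus $R_{L'}(t)<0$. By (\ref{special}) the pair $(p',q')$ is not special, so $p'\le p$.
By (\ref{count}) the number $p't$ is an integer, so $p$ divides $p'$. Hence $p=p'$. Now
(\ref{trivial}) applies to $L'$ as well, and it gives $N\equiv q'$ or
$Nq'\equiv1\pmod{2p}$. Since $N\equiv q$, this is (\ref{cong}).

\smallbreak\noindent{\bf Case 2. Both pairs are special.} Let $p\ge p'$. Take $N$ from
Lemma \ref{sieve} with $P=p/2$, and put $t=4N/p$. The solution $(k,l)=(1,N)$ in
(\ref{special}) shows that $R_L(t)>0$. Thus $R_{L'}(t)>0$, so $p'N/p$ is an integer and
$p=p'$. The factorization counted for $L'$ is trivial, and $q^2\equiv1\pmod p$. It
follows that $q'=q+jp/2$ for some integer $j$. Since $8$ divides $p$, we have
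$q'^2\equiv q^2+jp\pmod{2p}$, and so $j$ is even. Thus $q'\equiv q$ or
$q'\equiv q+p\pmod{2p}$. In the second case $qq'\equiv(1+p)+p\equiv1\pmod{2p}$. \qed

\subsection{From the polynomials to the counts}

The formula of Theorem \ref{derivative} shows that $D_n(L)\in\QQ(\omega)$. Let $\tau_s$
be the automorphism $\omega\mapsto\omega^s$ of this field. For a rational number $t$
with numerator and denominator prime to $n$, put
\[ I_n(L,t)=-\frac{4\pi^2}{n^3}\sum_{s=1}^{n-1}\tau_s(D_n(L))\,\omega^{-t/(2s)}. \]

\begin{defn}{\rm Let $M\ge3$ be an integer and let $t\ne0$. A prime $n>M^2$ is
{\it good} for $(L,t,M)$ if it divides none of the following integers: $p$, the
numerator and the denominator of $t$, and the numerators of the non-zero numbers
\[ \Psi(au_i+a'u_{i+1})-t,\qquad 0\le i\le m,\quad|a|,|a'|\le M. \]}
\end{defn}

\begin{lem}\label{approx}
There is an absolute constant $C_0$ such that, if $c\geq\max(1,\sum|b_i|)$ and $n$ is
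good for $(L,t,M)$, then
\[ \Big|I_n(L,t)-\frac{R_L(t)}t\Big|\le C_0\,\frac{c\log M}M. \]
\end{lem}

\pf Represent $s$ by an odd integer. Then $\tau_s(\xi)=\xi^s$, so $\tau_s$ sends
$\gamma(a)\gamma(a')$ to $\gamma(sa)\gamma(sa')$ and $\sin^2(\pi a/n)$ to
$\sin^2(\pi sa/n)$. Take $sa$ and $sa'$ as new variables, and note that
$s\Psi(v)=\Psi(sv)/s$. We see that $\tau_s(D_n(L))$ is given by the formula of Theorem
\ref{derivative} with the same coefficients, and with each $\omega^{\Psi/2}$ replaced by
$\omega^{\Psi/(2s)}$.

The sum $\sum_s\omega^{(\Psi-t)/(2s)}$ equals $n-1$ if $\Psi\equiv t\pmod n$, and $-1$
otherwise. The coefficients in Theorem \ref{derivative}, including the constant terms,
add up to zero. Since $t\not\equiv0$, we obtain
\begin{equation}\label{modsum}
I_n(L,t)=\sum_{i,a,a'}(-1)^{aa'}\,\frac{\pi\gamma(a)}{2n}\cdot\frac{\pi\gamma(a')}{2n}
\ +\ \sum_{i,a}\frac{2b_i\,\pi^2}{n^2\sin^2(\pi a/n)}.
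\end{equation}
The first sum runs over $0<|a|,|a'|<n$ with $\Psi(au_i+a'u_{i+1})\equiv t\pmod n$. The
second runs over $0<|a|<n/2$ with $\Psi(au_i)\equiv t\pmod n$. On the other hand, the
Telescoping Lemma gives
\begin{equation}\label{truesum}
\frac{R_L(t)}t=\sum_{i,a,a'}\frac{(-1)^{aa'}}{aa'}\ +\ \sum_{i,a}\frac{2b_i}{a^2},
\end{equation}
where now $a,a'$ are arbitrary non-zero integers and the congruences are replaced by
equalities.

Call a term {\it short} if its variables $a,a'$ have absolute value at most $M$, and
{\it long} otherwise. Since $n$ is good, the short terms of (\ref{modsum}) and
(\ref{truesum}) have the same indices. In the ranges of summation,
\[ \frac{\pi\gamma(a)}{2n}=\frac1a+O\Big(\frac{|a|}{n^2}\Big),\qquad
\frac{\pi^2}{n^2\sin^2(\pi a/n)}=\frac1{a^2}+O\Big(\frac1{n^2}\Big). \]
As $m\le c$, the short parts differ by $O(cM^3/n^2)=O(c/M)$.

In both formulas a term of the first sum is at most $1/|aa'|$ in absolute value. The
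form $\Psi$ is a product of two linear forms, which are independent over $\QQ$ and also
modulo $n$, and $t\not\equiv0$. So if $i$ and one of $a,a'$ are given, the other
variable lies in at most two classes modulo $n$ in (\ref{modsum}), and takes at most two
values in (\ref{truesum}). In either case it takes at most four values. Summing over the
variable of smaller absolute value, we see that the long terms with a given $i$
contribute at most
\[ 2\sum_{a\ne0}\frac4{|a|\max(|a|,M)}=O\Big(\frac{\log M}M\Big). \]
A term of the second sum is at most $5|b_i|/a^2$ in absolute value, so these long terms
contribute $O(c/M)$ in all. \qed

\noindent{\em Proof of Theorem \ref{main}.} Clearly 1 implies 2, and 4 implies 1 by
Lemma \ref{form}. Once $C'$ is fixed, 2 implies 3 for a suitable $C$ by Lemma
\ref{order}, because $8n^2(c+1)=O(c^9\log^4c)$. It remains to choose $C'$ so that 3
implies 4. We assume that (\ref{cong}) fails, and we look for a small prime $n$ with
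$J_n(L)\ne J_n(L')$. By Lemma \ref{form} and (\ref{size}) we have $p,p'\le3^c$. We shall
use Chebyshev's estimate: for $x\ge2$, the logarithm of the product of the primes up to
$x$ lies between two positive constant multiples of $x$.

Suppose first that one link is the two-component unlink, say $L'$. There is an odd prime
$n=O(c)$ not dividing $p$. By Theorem \ref{derivative}, at $\varepsilon=0$ we have
$|J_n(L)|=1$, whereas $J_n(L')=d=\sqrt n$.

Otherwise both links are in even form. Take $t$ from Theorem \ref{arith}. The signed
counts are integers, so
\[ \Big|\frac{R_L(t)}t-\frac{R_{L'}(t)}t\Big|\ge\frac1{2\Gamma}. \]
Choose $M=O(c\log c)$ such that $C_0c\,(\log M)/M<1/(4\Gamma)$. If $n$ is good for both
links, then Lemma \ref{approx} gives $I_n(L,t)\ne I_n(L',t)$. Hence $D_n(L)\ne D_n(L')$,
and so $J_n(L)\ne J_n(L')$.

To be good for both links, a prime $n>M^2$ must avoid the divisors of $O(cM^2)$
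non-zero integers. By (\ref{size}), each of them has absolute value $O(27^cM^2)$. So the
logarithm of the absolute value of their product is $O(c^2M^2)$. By Chebyshev's estimate
there is a good prime $n=O(c^2M^2)=O(c^4\log^2c)$. \qed

\begin{rem}{\rm Every prime larger than $M^2$ and than all the integers to be avoided is
good. So there is an absolute constant $C_1$ such that, for each prime $n>C_1^{\,c}$, the
single polynomial $J_n$ classifies the oriented rational links with at most $c$
crossings.}
\end{rem}

\begin{rem}{\rm We may take for $L'$ the mirror image of $L$, or $L$ with one component
reversed. Thus chirality and strong invertibility of rational links, as characterized in
\cite[Theorems 5 and 7]{KL}, are decided by invariants of order at most $Cc^{10}$.}
\end{rem}

\section{Connected Sums of Rational Knots}

An invariant $v$ of knots is {\it additive} if $v(K\#K')=v(K)+v(K')$. Since we have
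worked with a logarithmic derivative, our method also applies to connected sums.

\begin{thm}\label{sums}
Let $K_1,\dots,K_s$ be non-trivial rational knots, no two of them isotopic, and let
$m_1,\dots,m_s$ be integers. If $\sum m_iv(K_i)=0$ for every additive finite type
invariant $v$, then all $m_i$ are zero. In particular, two connected sums of rational
knots with the same finite type invariants are isotopic.
\end{thm}

\pf The coefficients of $\log J_n|_{z=e^h}$ are additive finite type invariants. So
$\prod J_n(K_i)^{m_i}=1$ for all $n$. Since $J_n(K_i)=G_{K_i}/G_O$, we get
$\sum m_i(D_n(K_i)-D_n(O))=0$ for all large primes $n$. For fixed $t$ and $M$, all large
primes are good. Applying Lemma \ref{approx} and letting $M$ grow, we find
\[ \sum_im_i\big(R_{K_i}(t)-R_O(t)\big)=0\qquad\mbox{for all }t\ne0. \]
Discard the knots with $m_i=0$, and suppose that some remain. Let $(p_i,q_i)$ be their
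Schubert pairs, numbered so that $p=p_1\geq3$ is the largest of the $p_i$. Choose a prime
$N\equiv q_1\pmod{2p}$ and put $t=N/p$. By (\ref{count}), $R_O(t)=0$, and $R_{K_i}(t)=0$
if $p_i<p$. If $p_i=p$ we use (\ref{trivial}). Here $p$ is odd, while $N-q_i$ and
$Nq_i-1$ are even, so $\eta$ does not take the value $+1$. Thus $R_{K_i}(t)\ne0$ exactly
when $q_i\equiv q_1^{\pm1}\pmod{2p}$. By Lemma \ref{form} this happens only for $i=1$.
Hence $m_1=0$, a contradiction.

For the last assertion, let $m_i$ be the difference of the multiplicities of $K_i$ in the
two sums. \qed

\section{On the Order of the Invariants}

By Stoimenow's examples \cite{Sto}, no fixed order suffices in Theorem \ref{main}. The
standard construction of short commutators shows that a power of $c$ is needed. We use
Stanford's theorem \cite{Sta}: inserting into a link a pure braid from the $k$th term of
the lower central series does not change the invariants of order less than $k$.

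\begin{thm}\label{lower}
For $c=2\cdot4^j$ with $j\ge1$, there are two non-isotopic rational links with at most
$c$ crossings that have the same finite type invariants of order less than $\sqrt{c/2}$.
\end{thm}

\pf In the free group on $A$ and $B$ define commutators by
\[ w_0=A,\qquad w_0'=B,\qquad w_{j+1}=[w_j,w_j'],\qquad w_{j+1}'=[w_j^{-1},w_j']. \]
If $x,y$ freely generate a group, then $[x,y]$ and $[x^{-1},y]$ do not commute, so they
freely generate a subgroup. By induction $w_j\ne1$. The word $w_j$ has length at most
$4^j$ and lies in the $2^j$th term of the lower central series. In particular it is not a
power of $A$.

Close the reduced word $w_j$ by the pattern $(12)(34)$ at both ends. Powers of $A$ at the
ends untwist, and what remains is a link $L(b_1,\dots,b_m)$ with $m$ odd and with at most
$c$ crossings. It has $p\ne0$, so it is not the unlink. By Stanford's theorem its
invariants of order less than $2^j$ are those of the closure of the trivial braid, which
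is the unlink. \qed

Thus the order needed to classify the rational links with at most $c$ crossings lies
between constant multiples of $c^{1/2}$ and $c^{10}$. We do not know the correct exponent.

\end{document}
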